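\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Scroll waves in highly excitable media: dispersion relation, line tension and helicoid instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability spectrum of twisted scroll waves has so far been obtained numerically, or by expansion in twist and wavenumber. It is derived here for arbitrary twist and wavenumber in the thin-front limit of the Barkley model with equal excited and recovery durations. The bands of modes obey a scalar dispersion relation with no adjustable coefficient. The rotation band is stable at every twist, and the line tension is negative for sufficiently thin fronts. At large twist the translation bands are found in closed form. They are unstable for wavenumbers below the twist and stable above it, and sproing reduces to the instability of the helicoid as a minimal surface. An exact expression for the line tension at finite twist in a general medium is also given.
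\end{abstract}
\maketitle

\section{Introduction}

In thick excitable media, such as ventricular muscle or a Belousov-Zhabotinsky gel, activity is organized by scroll waves that rotate around filaments. A straight filament can be unstable even when the corresponding spiral is stable. Its line tension can be negative \cite{bhz}, and twist can turn it into a helix, a phenomenon called sproing \cite{henze}.

Henry and Hakim \cite{hh} classified these instabilities by computing numerically the spectrum $\sigma(k)$ of a scroll of twist $\tau$ in the Barkley model \cite{barkley}. They derived two local properties of the translation bands. At zero twist, their curvature is given by the drift of a spiral in a field. At any twist, their slope vanishes at the translation modes $k=\pm\tau$. The global features were numerical observations: the rotation band is stable, the sproing modes have $|k|<\tau$, and the fastest ones lie near $k=0$.

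Gradient expansions \cite{keener88,bhz} have since been carried to higher order \cite{dv}. They require small twist and wavenumber, as well as numerically computed response functions. The ribbon model of Ref.~\cite{ehh} describes sproing with fitted coefficients. The other analytical route is the thin-front limit \cite{fife}. It has provided steady spirals \cite{bernoff,karma}, their cores \cite{keener92,klr}, their two-dimensional stability \cite{ps,klr} and their drift \cite{mak,hk}. The closest work to ours is that of Margerit and Barkley \cite{mb}, who obtained the steady twisted scrolls in this limit. To our knowledge, the stability of these scrolls has not been analyzed. We do so here for symmetric kinetics, where the linearized core problem can be solved explicitly.

In section \ref{sec:meth}, we derive the main result, the dispersion relation (\ref{disp}), and show that the rotation band is stable at every twist. Section \ref{sec:untw} treats untwisted scrolls. They are stable at $k=0$ and at short wavelengths, but their tension becomes negative as the fronts become thin. In section \ref{sec:tw}, we first extend the zero-slope identity of Ref.~\cite{hh} to the next order, for any kinetics. We then solve the dispersion relation at large twist and obtain the band $|k|<\tau$ with its growth rates. Three appendices contain the steady-state estimates, the core integrals and the proof of an inequality.

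The dispersion relation is obtained by matched asymptotic expansions, without rigorous error bounds, and its consequences are then derived analytically. No numerical computation is reported. The only numerical input is one published constant, used in Appendix \ref{app:sign}.

\section{Methods and general results}
\label{sec:meth}

\subsection{Reaction-diffusion model}

The model is that of Ref.~\cite{hh},
\begin{equation}
\partial_t u=\nabla^2u+\frac{1}{\epsilon}u(1-u)\Big(u-\frac{v+b}{a}\Big),\qquad \partial_t v=u-v .
\end{equation}
We let $\epsilon\to0$ on the line $a=1+2b$, where a plane front stalls at $v=1/2$. On this line $u=v=1$ is a second rest state. It plays no role, since the waves only explore a small neighborhood of $v=1/2$. The kinetics can be changed outside this neighborhood so as to leave a single rest state.

We use the Fife scaling \cite{fife}. Time is measured in units of $T=(2a^2\epsilon)^{1/3}$ and length in units of $\sqrt T$. With $u=(1+U)/2$, $v=(1+TV)/2$ and $\eta=2T/a$,
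\begin{equation}
\partial_tU=\nabla^2U+\frac{2}{\eta^2}U(1-U^2)-\frac{V}{\eta}(1-U^2),\qquad
\partial_tV=U-TV .
\label{rd}
\end{equation}
As $\eta\to0$, space splits into regions where $U=\pm1$ and $\partial_tV=\pm1$. They are separated by a front and a back, with $\tanh$ profiles of width $\eta$. Each advances along its unit normal $\mathbf n$ at the speed
\begin{equation}
c_n=|V|-\kappa,\qquad \kappa=\nabla\cdot\mathbf n .
\label{eik}
\end{equation}

\subsection{Steady states}

A steady scroll depends on $r$ and $\phi=\theta-\omega t-\tau z$. We consider the scrolls that are invariant under $(U,V)(\phi)\to-(U,V)(\phi+\pi)$. Their back is the front rotated by $\pi$. Since $V$ varies between $-c$ and $c$ in half a period,
\begin{equation}
\omega c=\pi/2 .
\label{wc}
\end{equation}

Let $\rho=(1+\tau^2r^2)^{1/2}$. We parameterize the front by
\begin{equation}
r=r(s),\qquad \theta=\omega t+\tau\zeta-\chi(s),\qquad z=\zeta+j(s),
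\end{equation}
where $r'=\cos\beta$, $\chi'=\sin\beta/(r\rho)$, $j'=\tau r\sin\beta/\rho$, and $r,\beta,\chi,j$ vanish at $s=0$. The metric is $ds^2+\rho^2d\zeta^2$. The cylindrical components of the normal are $(\sin\beta,\cos\beta/\rho,-\tau r\cos\beta/\rho)$, so that $\kappa=r^{-1}d(r\sin\beta)/dr$. In terms of $A=r\cos\beta$ and $G=r\sin\beta$, Eq.~(\ref{eik}) becomes
\begin{equation}
A'=1-\kappa G,\qquad G'=\kappa A,\qquad \kappa=c-c_n,\qquad c_n=\omega A/\rho .
\label{steady}
\end{equation}

This is the leading-order selection problem of Ref.~\cite{mb}. Appendix \ref{app:steady} shows that for every ratio $\tau/c\ge0$ it has a solution which extends to $r=\infty$ and satisfies, for $s>0$,
\begin{equation}
A>0,\qquad 0<\kappa<c,\qquad 0<G\le cr^2/2,\qquad c\tau<\omega<c(\tau+c).
\label{bounds}
\end{equation}
Equation (\ref{wc}) fixes its scale.

\subsection{Linear stability}

We displace the front along $\mathbf n$ by $N(s)e^{\sigma t-ik\zeta}$ and write $\nu=\sigma/\omega$. Since $z-\zeta$ depends only on $s$, $\sigma$ and $k$ have the same meaning as in Ref.~\cite{hh}. The symmetry of the scroll splits the modes into two classes. The displacement of the back equals that of the front in the \emph{rotation class}, and is opposite to it in the \emph{translation class}.

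We show below that
\begin{equation}
\frac1p(pN')'+\Big(\kappa^2+\frac{2\rho''}{\rho}\Big)N=QN,\qquad
Q=\sigma+\frac{k^2+ik\omega\tau r^2}{\rho^2}+\frac{B}{c_n},
\label{outer}
\end{equation}
where $p=\rho\exp(-\omega\int_0^sG\,ds/\rho)$. In the rotation class, $B=\tanh(\pi\nu/2)$ and $N(0)=0$. In the translation class, $B=\coth(\pi\nu/2)$. The solution with $\int p|N|^2ds<\infty$ then defines a function $M(\sigma,k,\tau)$ through
\begin{equation}
N=1+\frac B\omega\, s(\ln s-1)+Ms+o(s),\qquad s\to0,
\label{defM}
\end{equation}
and the eigenvalues are the roots of
\begin{equation}
\boxed{\ \omega M(\sigma,k,\tau)=\coth\Big(\frac{\pi\nu}{2}\Big)\,\big[\Lambda-\Phi(\nu)\big].\ }
\label{disp}
\end{equation}
Here
\begin{equation}
\Phi(\nu)=\gamma+\tfrac12\psi\Big(\frac{1+i\nu}2\Big)+\tfrac12\psi\Big(\frac{1-i\nu}2\Big),\qquad
\Lambda=\ln\frac1{2\ell\eta},\qquad
\ln\ell=\ln\pi-1-\gamma-\frac{3\zeta(3)}{2\pi^2},
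\label{consts}
\end{equation}
with $\psi$ the digamma function and $\gamma$ Euler's constant. Thus $\Lambda=\frac13\ln(1/\epsilon)+O(1)$. The neglected terms are formally smaller by a power of $\eta$, so Eq.~(\ref{disp}) contains all orders in $1/\Lambda$.

The derivation holds as $\eta\to0$ with $\nu$ and $B$ bounded, and our statements of stability refer to this range. It does not resolve the immediate vicinity of the poles of $B$, which lie on the imaginary axis, nor growth rates that vanish as a power of $\eta$.

\subsubsection{Outer region}

A normal displacement changes $\kappa$ by $-(\Delta_S+\kappa^2-2K_G)N$. Here $\Delta_S$ is the surface Laplacian and $K_G=-\rho''/\rho$ is the Gaussian curvature. It changes $c_n$ by the time derivative of the displacement along the normal trajectories, on which $\dot s=\omega G/\rho$ and $\dot\zeta=-\omega\tau r^2/\rho^2$. The linearized Eq.~(\ref{eik}) is therefore
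\begin{equation}
\sigma N+\frac{\omega G}{\rho}N'+\frac{ik\omega\tau r^2}{\rho^2}N
=\frac{(\rho N')'}{\rho}+\Big(\kappa^2+\frac{2\rho''}\rho-\frac{k^2}{\rho^2}\Big)N+\delta c ,
\end{equation}
where $\delta c$ is the change of $|V|$ on the displaced front.

As in two dimensions \cite{ps}, $\delta c$ is set by the earlier passages of the wave. At a fixed point, the successive arrival times $t_l$ of the interfaces and the corresponding values $c_l$ of $|V|$ obey $c_l+c_{l-1}=t_l-t_{l-1}$. The delay $\delta t_l$ is $-N/c_n$. Going from $l$ to $l-1$ multiplies perturbations by $\pm e^{-\pi\nu}$, with the upper sign in the rotation class. Hence
\begin{equation}
\delta c=-\frac{1\mp e^{-\pi\nu}}{1\pm e^{-\pi\nu}}\,\frac N{c_n}=-\frac{BN}{c_n},
\end{equation}
which gives Eq.~(\ref{outer}).

At large $s$, $Q$ tends to a constant $Q_\infty$, with $\re Q_\infty\ge0$ when $\re\sigma\ge0$. For $\tau>0$, the outward drift $\omega G/\rho$ tends to a constant $d>0$, and the spatial exponents are $[d\pm(d^2+4Q_\infty)^{1/2}]/2$. The condition $\int p|N|^2ds<\infty$ selects the minus sign. This is the choice made by a distant no-flux wall \cite{ss}. For $\tau=0$ the drift diverges, and the same condition rejects the solution that grows roughly as $1/p$. In both cases the two behaviors stay separated slightly to the left of $\re\sigma=0$, so the selected solution is analytic across this line.

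\subsubsection{Core region}

Near the axis, we use the Cartesian coordinates $X+iY=re^{i\phi}/\eta$. The front and back join into a single plane interface, and $U_0=-\tanh Y+\eta\tilde U$. Equations (\ref{rd}) give
\begin{equation}
V_0=\frac1\omega\int_{\pi/2}^{\phi}\tanh\Big(\frac r\eta\sin\phi'\Big)d\phi',\qquad
{\cal H}\tilde U=V_0\sech^2Y,\qquad
{\cal H}=\partial_X^2+\partial_Y^2+2-6\tanh^2Y .
\end{equation}
Both $V_0$ and $\tilde U$ are even in $Y$. Twist, $k$ and time derivatives enter the $U$ equation only at order $\eta^2$. To first order, a perturbation obeys
\begin{equation}
{\cal H}U_1=\eta\big[V_1\sech^2Y+(2V_0-12\tilde U)U_1\tanh Y\big],\qquad
(\sigma-\omega\partial_\phi)V_1=U_1 .
\label{inner}
\end{equation}

The operator $\cal H$ is nonpositive, so this core has no growing mode on the fast time scale $\eta^2$. Its null solutions without exponential growth are $\sech^2Y$ and $X\sech^2Y$. In the rotation class, $U_1$ is odd under $(X,Y)\to(-X,-Y)$. This selects the second solution and gives $N(0)=0$.

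In the translation class, $U_1=\sech^2Y$ at leading order. Then
\begin{equation}
V_1=\frac1\omega\int_0^\infty e^{-\nu\vartheta}\sech^2(X\sin\vartheta+Y\cos\vartheta)\,d\vartheta
\end{equation}
for $\re\nu>0$, and other values follow by analytic continuation. The displacement of the interface is $N=\frac34\int U_1\sech^2Y\,dY$. We project the first Eq.~(\ref{inner}) on $\sech^2Y$. The term containing $V_0$ and $\tilde U$ is odd in $Y$ and drops out, so that $\tilde U$ is not needed.

With the probability densities $f_2=\frac12\sech^2$ and $f_4=\frac34\sech^4$, the projection reads $N_{XX}=\eta\int f_4V_1dY$. Since $N$ is even in $X$, its slope at $s=\eta R$ is
\begin{equation}
\frac{dN}{ds}=\frac1\omega\int_0^\infty d\vartheta\,e^{-\nu\vartheta}\int_{-R}^{R}dX\int dY\,f_4(Y)\,f_2(X\sin\vartheta+Y\cos\vartheta).
\label{slope}
\end{equation}
For $R\gg1$, Appendix \ref{app:core} gives $dN/ds=(B/\omega)[\ln s+\Lambda-\Phi(\nu)]$. Matching with Eq.~(\ref{defM}) yields Eq.~(\ref{disp}).

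\subsection{Special eigenmodes}

The Euclidean symmetries provide three checks.

The rotation mode is $N=c_n$, with $\sigma=k=0$. Indeed, Eq.~(\ref{steady}) gives $A''=Gc_n'-\kappa^2A$. Substituting $A=\rho c_n/\omega$ and using $\rho'=\tau^2c_n/\omega$, one finds Eq.~(\ref{outer}) with $Q=0$.

The translation mode is proportional to $n_x+in_y$. It has $\sigma=i\omega$, $k=-\tau$ and
\begin{equation}
N_t=e^{-i\chi}(\cos\beta/\rho-i\sin\beta).
\end{equation}
Since $\chi'(0)=\beta'(0)=c/2$, the left side of Eq.~(\ref{disp}) is $-i\omega c$. Near $\nu=i$,
\begin{equation}
B=\frac\pi2(\nu-i)+O[(\nu-i)^3],\qquad \Phi=\frac{i}{\nu-i}+O(\nu-i),
\label{neari}
\end{equation}
so the right side is $-i\pi/2$. The two sides, which were computed independently, agree by Eq.~(\ref{wc}).

Finally, tilting the axis gives the displacement $(x+iy)n_z-z(n_x+in_y)$. It equals $\partial_k[Ne^{i\omega t-ik\zeta}]$ at $k=-\tau$, with $\partial_kN=-ijN_t-\tau rAe^{-i\chi}/\rho$. This is $O(s^2)$, so $\partial_kM=0$. The zero slope found in Ref.~\cite{hh} is recovered.

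\subsection{Bands of modes}

Because $c_n$ solves Eq.~(\ref{outer}) with $Q=0$, the function $h=N/c_n$ obeys $(Ph')'=PQh$, where $P=pc_n^2$. Multiplying by $h^*$ and integrating gives
\begin{equation}
-\frac P2\frac{d|h|^2}{ds}=\int_s^\infty P\big(|h'|^2+|h|^2\re Q\big)ds .
\label{energy}
\end{equation}
If $\re\sigma\ge0$, then $\re B\ge0$ in both classes and $\re Q\ge k^2/\rho^2$. In particular, $|h|$ is nonincreasing.

Suppose also that $N(0)=0$. Then $h$ is regular at the origin and the left side of Eq.~(\ref{energy}) vanishes there. A nonzero solution must have $h$ constant, $k=0$ and $Q\equiv0$. Since $c_n$ is not constant, this forces $\sigma=B=0$. Hence \emph{at every twist and wavenumber, the rotation class has no eigenvalue with $\re\sigma\ge0$ other than the rotation mode}.

In the translation class, the same argument gives $N(0)\neq0$. So $M$ is analytic for $\re\sigma\ge0$ wherever $B$ is finite. We write Eq.~(\ref{disp}) as $\Lambda B=\omega M+B\Phi$. The poles of $\Phi$ are cancelled by the simple zeros of $B$ at $\nu=im$, $m$ odd, where $B\Phi=i\pi/2$ for $m>0$. By Rouch\'e's theorem, for large $\Lambda$ there is one root near each of these zeros, and no other in the range considered. Expanding $B$ gives
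\begin{equation}
\sigma_m(k)=im\omega+\frac{\omega}{c\Lambda}\big[M(im\omega,k,\tau)+ic\big]+O(\Lambda^{-2}),\qquad m=1,3,5,\dots,
\label{bands}
\end{equation}
together with the conjugate bands $\sigma_m^*(-k)$. The translation band is $m=1$. Stability at large $\Lambda$ is thus decided by the sign of $\re M(im\omega,k,\tau)$.

\section{Untwisted filaments}
\label{sec:untw}

\subsection{Stability at zero and large wavenumbers}
\label{sec:short}

For $\tau=0$ and large $\Lambda$, the bands (\ref{bands}) are stable at $k=0$ and for $|k|\ge c$. The only exception is the neutral translation mode.

At $\sigma=im\omega$ one has $B=0$. Multiplying Eq.~(\ref{outer}) by $pN^*$ and integrating gives
\begin{equation}
\re M=-\int_0^\infty p\big[|N'|^2+(k^2-\kappa^2)|N|^2\big]ds .
\end{equation}
This is negative for $|k|\ge c$, by Eq.~(\ref{bounds}).

For $k=0$, let $M_0(\sigma)$ be the function $M$ computed with $B$ set to zero. It is the Weyl function of the self-adjoint operator $-p^{-1}\partial_sp\,\partial_s-\kappa^2$ with $N(0)=0$, which is nonnegative by Eq.~(\ref{energy}). It therefore has the representation \cite{titch}
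\begin{equation}
M_0(\sigma)=C+\int_{[0,\infty)}\Big(\frac1{\lambda+\sigma}-\frac{\lambda}{1+\lambda^2}\Big)d\mu(\lambda),
\end{equation}
where $C$ is real and $\mu$ is the positive spectral measure. It follows that $\re M_0(iy)$ decreases strictly with $y>0$. It vanishes at $y=\omega$ because of the translation mode, so it is negative at $y=3\omega,5\omega,\dots$

\subsection{Translation band instability}

At small $k$, the translation band is $\sigma=i\omega-\Gamma k^2$, and $\re\Gamma$ is the line tension. Equation (\ref{disp}) gives, for any $\Lambda$,
\begin{equation}
\Gamma=\frac{I}{I+(c/\omega)(\Lambda+J)},\qquad
I=\int_0^\infty pN_t^2\,ds,\qquad
J=\lim_{s\to0}\Big(\ln s+\int_s^\infty\frac{pN_t^2}{A}\,ds\Big).
\label{tension}
\end{equation}
To see this, we use the identity
\begin{equation}
p(N'N_t-NN_t')=-\int_s^\infty p\,\delta Q\,NN_t\,ds ,
\end{equation}
where $\delta Q=\delta\sigma+k^2+c\,\delta\sigma/(\omega A)$ to first order. As $s\to0$, it gives $\delta M=-(\delta\sigma+k^2)I-(c/\omega)J\delta\sigma$. By Eqs.~(\ref{disp}) and (\ref{neari}), this must equal $(c/\omega)\Lambda\delta\sigma$, which is Eq.~(\ref{tension}).

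Appendix \ref{app:sign} proves that $\re I<0$. The real part of Eq.~(\ref{tension}) has the sign of
\begin{equation}
|I|^2+\frac c\omega\big[\re(IJ^*)+\Lambda\re I\big],
\end{equation}
so it changes sign exactly once as $\Lambda$ increases. In particular,
\begin{equation}
\re\Gamma\simeq\frac{3\omega\re I}{c\,\ln(1/\epsilon)}<0\qquad(\epsilon\to0).
\end{equation}

In Ref.~\cite{hh}, negative tension occurred only on the weakly excitable side of the phase diagram. It is now seen to return in the highly excitable limit. Negative tension at high excitability has been observed numerically in a different, ionic model \cite{ap}. Since $\Lambda$ grows very slowly, the sign change should be expected far below the value $\epsilon=0.025$ used in Ref.~\cite{hh}.

\section{Influence of twist}
\label{sec:tw}

\subsection{Line tension at finite twist}

This subsection does not use the thin-front limit. Consider a steady twisted scroll $\mathbf u_0(r,\phi)$ of any system $\partial_t\mathbf u=D\nabla^2\mathbf u+\mathbf F(\mathbf u)$. Its translation mode is $\mathbf u_t=e^{i\phi}(\partial_r+ir^{-1}\partial_\phi)\mathbf u_0$. As in Ref.~\cite{hh}, we assume that the eigenvalue $i\omega$ is simple and that its left eigenvector $\tilde{\mathbf u}_t$ is localized. Then $\sigma(-\tau+q)=i\omega-\Gamma(\tau)q^2+O(q^3)$, with
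\begin{equation}
\Gamma(\tau)=\frac{\langle\tilde{\mathbf u}_t,\,D(\mathbf u_t-2\tau^2re^{i\phi}\partial_\phi^2\mathbf u_0)\rangle}{\langle\tilde{\mathbf u}_t,\mathbf u_t\rangle},
\label{gammatau}
\end{equation}
where the brackets denote the integral of the product over the plane. The first term is the drift coefficient of the scroll in a transverse field. The second is the exact correction that twist brings to the relation between drift and tension.

The linearized operator is ${\cal L}+2\tau qD(1+i\partial_\phi)-q^2D$, where
\begin{equation}
{\cal L}=D[\nabla_{2D}^2+\tau^2(\partial_\phi-i)^2]+\omega\partial_\phi+\mathbf F'(\mathbf u_0).
\end{equation}
The tilt mode of Ref.~\cite{hh} suggests taking $\mathbf u^{(1)}=-i\tau re^{i\phi}\partial_\phi\mathbf u_0$. Commuting $re^{i\phi}$ through $\cal L$ gives
\begin{equation}
({\cal L}-i\omega)\mathbf u^{(1)}=-2\tau D(1+i\partial_\phi)\mathbf u_t .
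\end{equation}
So $\mathbf u^{(1)}$ is the first-order correction to the eigenvector. The solvability condition at order $q^2$ is
\begin{equation}
-\Gamma\langle\tilde{\mathbf u}_t,\mathbf u_t\rangle=\langle\tilde{\mathbf u}_t,\,2\tau D(1+i\partial_\phi)\mathbf u^{(1)}-D\mathbf u_t\rangle .
\end{equation}
Since $(1+i\partial_\phi)\mathbf u^{(1)}=\tau re^{i\phi}\partial_\phi^2\mathbf u_0$, this is Eq.~(\ref{gammatau}).

\subsection{Large twist and the instability of the helicoid}

We return to Eq.~(\ref{disp}) and take $\tau$ large. We let it grow at most as a power of $\Lambda$, so that the terms neglected in section \ref{sec:meth} remain small. Equations (\ref{wc}) and (\ref{bounds}) give $\omega\simeq(\pi\tau/2)^{1/2}$ and $c\simeq\omega/\tau$.

At fixed $K=|k|/\tau>0$, \emph{the bands are unstable for $K<1$ and stable for $K>1$}. Their unstable part is
\begin{equation}
\sigma_m(k)-im\omega\simeq\frac{2\omega}{\pi}\artanh\Delta,\qquad
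\Delta=\frac{\omega}{\Lambda}\,\frac{\tau^2-k^2}{|k|},
\label{closed}
\end{equation}
as long as $\Delta$ stays below and away from $1$. For $\Delta\ll1$ this becomes
\begin{equation}
\re\sigma\simeq\frac{3\tau(\tau^2-k^2)}{|k|\ln(1/\epsilon)},
\end{equation}
which keeps the same form in the original units.

To derive these results, we set $\tau s=\sinh\xi$ and $\sigma=\tau^2\lambda$, with $\re\lambda\ge0$ and $B$ bounded. On bounded intervals of $\xi$, Eqs.~(\ref{steady}) and (\ref{bounds}) give $\kappa/\tau\to0$, $\tau G\to0$, $\tau A\to\sinh\xi$ and $p\to\cosh\xi$. The front and back thus tend to the two halves of a complete helicoid. After division by $\tau^2$, the term of $Q$ linear in $k$ is $O(\omega/\tau^2)$. The term $B/c_n$ has the vanishing coefficient $B/(\omega\tau)$, and its singularity is subtracted in Eq.~(\ref{defM}). Solutions with given data at the origin therefore converge to solutions of
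\begin{equation}
N_{\xi\xi}+(2\sech^2\xi-K^2)N=\lambda\cosh^2\!\xi\;N .
\label{jacobi}
\end{equation}
This is the eigenvalue equation for the second variation of the area of the helicoid. The instability of that surface is classical and is observed in soap films \cite{bpb}.

The condition at infinity also passes to the limit. We normalize the selected solution by $|N(0)|^2(1+|M/\tau|^2)=1$. Any limit of it is a nonzero solution of Eq.~(\ref{jacobi}). By Eq.~(\ref{energy}), $|N|/\tanh\xi$ is nonincreasing, so this limit is bounded. Unless $K=\lambda=0$, that determines it up to a factor.

For bounded $\nu$, $\lambda$ tends to zero, and the bounded solution is $e^{-K\xi}(K+\tanh\xi)$. Hence $M/\tau\to(1-K^2)/K$, and Eq.~(\ref{disp}) reads
\begin{equation}
\Lambda\coth\frac{\pi\nu}2=\omega\,\frac{\tau^2-k^2}{|k|}+o(\omega\tau).
\end{equation}
The left side has a nonnegative real part when $\re\nu\ge0$, so there is no such root for $K>1$. For $K<1$, Rouch\'e's theorem gives a root with $B=\Delta[1+o(1)]$. Since $B=\tanh[\pi(\nu-im)/2]$, this is Eq.~(\ref{closed}).

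At still larger twist, $\omega\tau\gg\Lambda$, the growth rate no longer depends on the kinetics. For fixed $\lambda$ with $\re\lambda>0$, $\nu$ grows only as a power of $\Lambda$, which is again harmless for the matching. One has $B\to1$ and $\Phi=O(\ln\tau)$, and Eq.~(\ref{disp}) reduces to $N_\xi(0)=0$. The operator $\partial_\xi^2+2\sech^2\xi$ has the single bound state $\sech\xi$, with eigenvalue $1$. So Eq.~(\ref{jacobi}) has exactly one positive eigenvalue $\lambda(K)$ for $0\le K<1$ and none for $K\ge1$. Thus
\begin{equation}
\sigma\simeq\lambda(|k|/\tau)\,\tau^2 .
\end{equation}
By Rayleigh's principle, $\lambda$ is largest at $k=0$. The trial function $\sech^2\xi$ gives $\lambda(K)\ge\frac8{15}-\frac23K^2$.

\subsection{The sproing mode}

In a periodic box containing one turn of twist, $k$ is a multiple of $\tau$. The only allowed wavenumber inside the unstable band is $k=0$. This mode shifts the axis along the normal to the front, and so deforms it into a helix with the pitch of the scroll. It is the sproing mode of Refs.~\cite{henze,hh}. For large $\tau$ and $\Lambda\to\infty$, its growth rate is
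\begin{equation}
\re\sigma_1(0)\simeq\frac{\tau^2}{\Lambda}\Big[\ln\frac{4\tau}{\sqrt\omega}-\gamma-1\Big]>0 .
\label{sproing}
\end{equation}

This is the case $K=\lambda=0$ left aside above. It involves the length $\omega^{-1/2}$, which lies between $1/\tau$ and $1/c$. For $r\ll\omega^{-1/2}$, Eq.~(\ref{jacobi}) gives $N=1+(M/\tau-\xi)\tanh\xi$. When $\tau r\gg1$, this tends to $1+M/\tau-\ln(2\tau r)$.

For $1/\tau\ll r\ll1/c$, Eq.~(\ref{bounds}) gives $\beta\ll1$, and Eq.~(\ref{outer}) at $\sigma=i\omega$ becomes $N''+N'/r=i\omega N$. Its decreasing solution is the Bessel function $K_0(\sqrt{i\omega}\,r)$, which behaves as $-\ln(\sqrt{i\omega}\,r/2)-\gamma$ at small argument. Matching the two logarithms gives
\begin{equation}
M(i\omega,0,\tau)\simeq\tau\Big[\ln\frac{4\tau}{\sqrt{i\omega}}-\gamma-1\Big].
\end{equation}
Equation (\ref{sproing}) follows from Eq.~(\ref{bands}) and $\omega/c\simeq\tau$.

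This instability is distinct from the negative tension. The box has height $2\pi/\tau$, and for large $\tau$ section \ref{sec:short} shows that the untwisted scroll is stable in it. One turn of twist therefore destabilizes a scroll that is otherwise stable.

\section{Conclusion}

In the thin-front limit with symmetric kinetics, the eigenvalue problem solved numerically in Ref.~\cite{hh} reduces to one ordinary differential equation with an explicit condition on the axis. No expansion in twist or wavenumber is needed. The stability of the rotation band follows at every twist. At large twist, the range $|k|<\tau$ of unstable modes and the dominance of $k=0$ follow from the geometry of the helicoid. The reduction also predicts a region of negative tension on the highly excitable side of the model.

Apart from Eq.~(\ref{gammatau}), these results are asymptotic and restricted to the line $a=1+2b$. They do not give the sproing threshold at $a=0.8$, $\epsilon=0.025$, and the agreement with the spectra computed there is qualitative. Solving Eq.~(\ref{disp}) numerically at moderate $\Lambda$ and $\tau$ would be a natural next step. Asymmetric kinetics and the restabilized helices remain to be treated by this method.

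\appendix

\section{Properties of the steady states}
\label{app:steady}

We fix $c>0$ and $\tau\ge0$, and integrate Eq.~(\ref{steady}) from $A=G=0$. While $A$ and $\kappa$ are positive, $r$ increases and $dG/dr=\kappa r$. Hence $0<G\le cr^2/2$.

The orbit can only leave this region transversally. At $\kappa=0$, one has $\kappa'=-\omega(1+\tau^2G^2)/\rho^3<0$. At $A=0$, $A'=1-cG$ cannot vanish, because $(0,1/c)$ is a fixed point. The two kinds of exit thus define disjoint open sets of values of $\omega$. Exit through $A=0$ occurs for small $\omega$, since the orbit is a circle at $\omega=0$. Exit through $\kappa=0$ occurs for large $\omega$, since initially $A\simeq s$. So for some $\omega$ the orbit never leaves.

If $r$ were bounded on this orbit, $r$ and $G$ would converge and the orbit would tend to the only fixed point $(0,1/c)$. That point is a source, with trace $\omega/(c\rho)$ and determinant $c^2$. Hence $r\to\infty$.

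The inequalities $\kappa>0$ and $\sin\beta\le cr/2$ give
\begin{equation}
\omega^2<c^2\,\frac{\tau^2+r^{-2}}{1-c^2r^2/4}\qquad(r<2/c).
\end{equation}
The choice $r^{-2}=c(\tau+c)/2$ yields $\omega<c(\tau+c)$. If $\omega\le c\tau$, then
\begin{equation}
\kappa\ge c\Big(1-\frac{\tau A}\rho\Big)\ge c\,\frac{1+\tau^2G^2}{2\rho^2}.
\end{equation}
This gives $d\arctan(\tau G)/dr\ge c\tau r/(2\rho^2)$, which is impossible because the right side is not integrable. Equation (\ref{bounds}) is proved.

For $\tau>0$, $S=\sin\beta$ obeys $dS/dr=c-(\omega/\tau)(1-S^2)^{1/2}+o(1)$ at large $r$. It can stay in $(0,1)$ only if $\cos\beta\to c\tau/\omega<1$. For $\tau=0$, $A<c/\omega$ implies $G\to\infty$. The equation $\kappa'=\omega(\kappa G-1)$ then keeps $\kappa$ bounded only if $\kappa\le1/G$. In both cases $c_n\to c$, and the drift $\omega G/\rho$ behaves as stated in section \ref{sec:meth}.

\section{Core integrals}
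\label{app:core}

In Eq.~(\ref{slope}), we replace the variable $X$ by $Y'=X\sin\vartheta+Y\cos\vartheta$. The integral over the plane has period $\pi$ in $\vartheta$, so
\begin{equation}
\omega\frac{dN}{ds}=\frac{1}{1-e^{-\pi\nu}}\iint dY\,dY'f_4(Y)f_2(Y')\int\frac{e^{-\nu\vartheta}}{\sin\vartheta}\,d\vartheta .
\end{equation}
The last integral runs over the angles in $(0,\pi)$ such that $|Y'-Y\cos\vartheta|<R\sin\vartheta$. For large $R$, its limits are $|Y'-Y|/R$ and $\pi-|Y'+Y|/R$, and it is linear in the logarithms of these two cutoffs. Averaging replaces both by $\delta=\ell/R$, where $\ln\ell$ is the mean of $\ln|Y-Y'|$.

For real $\nu$, we deform the path onto the vertical half-lines issuing from $0$ and $\pi$. We do this once upward and once downward, and average the results. The small arcs cancel, leaving
\begin{equation}
\int_\delta^{\pi-\delta}\frac{e^{-\nu\vartheta}}{\sin\vartheta}\,d\vartheta=(1+e^{-\pi\nu})\int_\delta^\infty\frac{\cos\nu y}{\sinh y}\,dy+o(1).
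\end{equation}
Expanding $1/\sinh y$ in exponentials gives
\begin{equation}
\int_\delta^\infty\frac{e^{-\alpha y}}{\sinh y}\,dy=-\ln2\delta-\gamma-\psi\Big(\frac{1+\alpha}2\Big)+o(1).
\end{equation}
Taking $\alpha=\pm i\nu$ and $\delta=\ell\eta/s$, we obtain $\omega\,dN/ds=B[\ln s+\Lambda-\Phi(\nu)]$. Complex $\nu$ follows by analyticity.

The characteristic function of $Y-Y'$ is $(1+t^2/4)(\pi t/2)^2/\sinh^2(\pi t/2)$. Its Mellin transform is $F(z)+F(z+2)/4$, with $F(z)=\pi^{-z}(z+1)!\,\zeta(z+1)$. As $z\to0$, this is $1/z+1-\ln\pi+3\zeta(3)/(2\pi^2)$. The transform of $\cos[t(Y-Y')]$ is $1/z-\gamma-\ln|Y-Y'|$ in the same limit. Averaging and comparing gives the value of $\ell$ in Eq.~(\ref{consts}).

\section{Sign of the tension integral}
\label{app:sign}

For $\tau=0$ we measure lengths in units of $1/c$, which does not change the sign of $I$. With $w=\omega/c^2$, we have $\kappa=1-wA$ and $p'=-wGp$. The translation mode is $N_t=e^{-i\Theta}$, where $\Theta'=\kappa$. The number $w$ is the eigenvalue of the Burton-Cabrera-Frank spiral \cite{bcf}. Its value to three decimal places is $0.331$ \cite{bernoff,karma}.

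Let $\langle f\rangle=w\int_0^\infty pf\,ds$. Integration by parts gives $\langle f'-wGf\rangle=-wf(0)$. We apply this to $f=1$, $f=A$ and $f=A'\cos\Theta+\kappa A\sin\Theta$. By Eq.~(\ref{steady}), $f'-wGf$ equals $-wG$, $1-G$ and $-wA\sin\Theta$ respectively. Hence
\begin{equation}
\langle G\rangle=\langle1\rangle=\langle A\sin\Theta\rangle=1 .
\end{equation}
The Cauchy-Schwarz inequality then gives
\begin{equation}
w\re I=1-2\langle\sin^2\Theta\rangle\le1-\frac{2}{\langle A^2\rangle}.
\end{equation}
It remains to show that $\langle A^2\rangle<2$.

Let $m_n=\langle\kappa^n\rangle$, so that $w^2\langle A^2\rangle=1-2m_1+m_2$. Since $\kappa'=-w(1-\kappa G)$, the choices $f=\kappa^n$ and $f=\kappa G$ give
\begin{equation}
(n-1)\langle G\kappa^n\rangle=n\,m_{n-1}-1,\qquad m_2-m_3=w^2 .
\end{equation}
The polynomial $24-88\kappa+81\kappa^2$ has discriminant $-32$ and is positive. Therefore
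\begin{align}
0<\langle G\kappa^2(24-88\kappa+81\kappa^2)\rangle
&=24(2m_1-1)-44(3m_2-1)+27(4m_3-1)\nonumber\\
&=17-108w^2-24w^2\langle A^2\rangle .
\end{align}
Thus $\langle A^2\rangle<17/(24w^2)-9/2$. This is less than $2$ when $w>(17/156)^{1/2}=0.3301\ldots$, which is the case. Hence $\re I<0$.

\end{document}
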